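# Relaxation time of Lévy targeting for an arbitrary target density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lévy flights of index $0<\mu<2$ whose jump rates satisfy detailed balance with respect to a prescribed probability density function (pdf). For every target pdf on the line we determine the relaxation time (the inverse spectral gap), up to factors that depend only on $\mu$. It equals an explicit sum over dyadic cells, so exponential relaxation has a necessary and sufficient condition with no regularity assumption on the target. In $d$ dimensions the estimate holds uniformly over all targets if and only if $d+\mu<3$. For radially decreasing targets, including the Cauchy family and the Gaussians, it holds in every dimension and takes a simpler form.

## I. Introduction

Random motion in disordered media is often dominated by rare long jumps. Such motion can be brought to a prescribed equilibrium by an external force [1]. It can also be brought there by letting the environment bias the jumps so that detailed balance holds [2]. The second mechanism is also used in Monte Carlo sampling, under the name of locally balanced dynamics [3].

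Garbaczewski and Stephanovich [4] used it to solve the targeting problem for every stability index. They specified a jump process with a given invariant pdf, and computed the associated fractional Schrödinger potentials for Cauchy-family and Gaussian targets. They did not determine how long the process takes to reach its target. That is the subject of this paper.

For diffusions on the line, Muckenhoupt's criterion gives the relaxation time of every target up to a universal factor [5]. For the present dynamics the closest work we know is that of Chen and Wang [6]. They obtain a spectral gap from pointwise decay of the target, and use concentration estimates to show that their conditions are optimal in a certain sense. J. Wang [7] gives a short argument for sufficient conditions of this kind.

Other results concern different energies. Ref. [8] treats jump kernels weighted in one variable, and Ref. [9] gives fractional Poincaré inequalities for weights in Muckenhoupt classes. Necessary and sufficient conditions are known for time-changed stable processes on the line with $\mu>1$ [10]. There the target enters only the clock, whereas here it enters the conductances as well.

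We prove a counterpart of Muckenhoupt's criterion for the dynamics of Ref. [4], and find the range of dimensions in which it holds. Two tools are borrowed: the Caffarelli–Silvestre extension [11] and the testing condition for Hardy's inequality on a tree [12]. The new step is a two-sided comparison of the jump energy with a tree energy, for a weight that need not be bounded, positive or doubling.

Section II defines the dynamics and Section III states the main theorem. Its three parts are proved in Sections IV–VI. Section VII examines what the tails of the target decide, and Section VIII treats radial targets.

## II. Master equation and relaxation time

Let $\rho$ be any pdf on $\mathbb R^d$. Put
$$p=d+\mu,\qquad \psi=\rho^{1/2},\qquad \rho(A)=\int_A\rho,\qquad \sigma(A)=\int_A\psi .$$
Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $d$ and $\mu$.

In a suitable time unit, the rate of the jump $z\to x$ in Ref. [4] is $|x-z|^{-p}\psi(x)/\psi(z)$. Write the time-dependent pdf as $f_t\rho$. The master equation then says that $f_t$ evolves under the semigroup of the form
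$$\mathcal E(f)=\frac12\iint\frac{(f(x)-f(z))^2}{|x-z|^{p}}\,\psi(x)\psi(z)\,dx\,dz ,\tag{1}$$
with domain $\{f\in L^2(\rho):\mathcal E(f)<\infty\}$. We take this as the definition of the dynamics.

The form is Markovian, and it is closed by Fatou's lemma. Its domain contains all bounded Lipschitz functions, because $2\psi(x)\psi(z)\le\rho(x)+\rho(z)$. It vanishes exactly on constants. By the spectral theorem and $L^1$ contractivity, every initial pdf $f_0\rho$ therefore converges to $\rho$ in $L^1$.

The relaxation time is
$$\tau=\sup_{f\ \mathrm{nonconstant}}\frac{\operatorname{Var}_\rho f}{\mathcal E(f)}\in(0,\infty].\tag{2}$$
It is the least constant for which $\|f_t-1\|\le e^{-t/\tau}\|f_0-1\|$ in $L^2(\rho)$ for all initial pdfs. Whenever the ground-state transformation to $|\Delta|^{\mu/2}+\mathcal V$ applies [4,13], $1/\tau$ is, up to the time unit, the gap above the ground state $\psi$.

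## III. From diffusions to a tree of cells

For a diffusion on the line with energy $\int f'^2\rho$ and median $m$, Muckenhoupt's criterion involves
$$\sup_{x>m}\rho([x,\infty))\int_m^x\rho^{-1}$$
and its mirror image. Each is a mass times the resistance that separates it from the bulk. A Lévy flight can jump over a region of small density, so both the resistances and the network that carries them have to change.

**Normalization.** All cubes are parallel to the axes. Let $Z_j=[-2^j,2^j)^d$. We assume
$$\rho(Z_0)\ge\tfrac14,\qquad \rho(Q)\le\tfrac34\quad\text{for every cube $Q$ of side }\tfrac32 .\tag{3}$$
This loses no generality. Translate and dilate so that a smallest cube of mass $1/2$ becomes $Z_0$. A dilation by $L$ multiplies $\tau$ by $L^\mu$.

We call $\rho$ *radial* if it is a nonincreasing function of $|x|$. In that case a centered cube has the largest mass among its translates, so a dilation alone achieves (3).

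**Cells.** A *cell* is either

- a standard dyadic cube that has side at most $1$ or does not have the origin as a vertex, or
- an exterior $E_j=\mathbb R^d\setminus Z_j$ with $j\ge1$.

The cells form a tree under inclusion. The root $\mathbb R^d$ splits into $E_1$ and the unit cubes of $Z_1$. The exterior $E_j$ splits into $E_{j+1}$ and cubes of side $2^j$. Each cube splits into its $2^d$ dyadic children.

To a cell $S$ we attach a cube $Q_S$, with center $x_S$ and side $\ell_S$. We take $Q_S=S$ if $S$ is a cube, and $Q_{E_j}=Z_{j-1}$.

**Conductances.** For $y>0$ define
$$k_z(x,y)=(y^2+|x-z|^2)^{-p/2},\qquad \Lambda(x,y)=\int k_z(x,y)\psi(z)\,dz .$$
The integral is finite since $\psi\in L^2$. Set
$$\Lambda_S=\Lambda(x_S,\ell_S),\qquad C_S=\ell_S^{\,p}\Lambda_S^2,\qquad
\mathcal T=\sup_{S:\ \rho(S)>0}\ \frac1{\rho(S)}\sum_{S'\subseteq S}\frac{\rho(S')^2}{C_{S'}} .\tag{4}$$

**Theorem 1.** *Let $\rho$ be a pdf satisfying (3).*

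*(a) In every dimension, $\tau\lesssim\mathcal T$.*

*(b) If $d+\mu<3$, or if $\rho$ is radial, then $\mathcal T\lesssim\tau$.*

*(c) If $d+\mu\ge3$, the ratio $\mathcal T/\tau$ is unbounded over all targets.*

In particular, on the line $\tau\asymp\mathcal T$ for every target and every $0<\mu<2$, and relaxation is exponential exactly when $\mathcal T<\infty$.

Two properties of the kernel will be used repeatedly:
$$\Lambda(x,y)\asymp\Lambda(x',y')\ \text{ if }y\asymp y'\text{ and }|x-x'|\lesssim y,\qquad \sigma(B(x,y))\lesssim y^p\Lambda(x,y).\tag{5}$$
Also, directly from (4),
$$\sup_S\frac{\rho(S)}{C_S}\le\mathcal T\le\sup_x\sum_{S\ni x}\frac{\rho(S)}{C_S}.\tag{6}$$

## IV. Upper bound on the relaxation time

By truncation it suffices to consider bounded $f$ in (2). Extend $f$ to the half-space $y>0$ by
$$F(x,y)=\frac1{\Lambda(x,y)}\int f(z)k_z(x,y)\psi(z)\,dz .$$
This is the ratio of the Caffarelli–Silvestre extensions of $f\psi$ and $\psi$. Since $\psi$ has no regularity, we prove the required energy bound directly.

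**Lemma 1.** $\displaystyle\iint_{y>0} y^{1+\mu}\Lambda^2|\nabla F|^2\,dx\,dy\lesssim\mathcal E(f)$.

*Proof.* Let $\mathcal L=y^{-1-\mu}\operatorname{div}(y^{1+\mu}\nabla)$. On functions of $R=(y^2+|x-z|^2)^{1/2}$ it acts as $\partial_R^2+(p+1)R^{-1}\partial_R$. Hence $k_z^\varepsilon=(\varepsilon^2+R^2)^{-p/2}$ satisfies
$$\mathcal Lk^\varepsilon_z=-p(p+2)\varepsilon^2(\varepsilon^2+R^2)^{-p/2-2}\le0 .$$

Define $\Lambda_\varepsilon$ and $F_\varepsilon$ with this kernel, and put
$$D=\int(f(z)-F_\varepsilon)^2k_z^\varepsilon\,\psi(z)\,dz=\min_{c}\int(f(z)-c)^2k_z^\varepsilon\,\psi(z)\,dz .$$
These functions are smooth up to $y=0$. Differentiating $\int(f-F_\varepsilon)k^\varepsilon\psi=0$ gives $\int(f-F_\varepsilon)\nabla k^\varepsilon\,\psi=\Lambda_\varepsilon\nabla F_\varepsilon$. Therefore
$$-\mathcal LD=2\Lambda_\varepsilon|\nabla F_\varepsilon|^2-\int(f-F_\varepsilon)^2(\mathcal Lk^\varepsilon)\psi\ \ge\ 2\Lambda_\varepsilon|\nabla F_\varepsilon|^2 .$$

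Fix $z$, and let $B_R^+$ be the half-ball of radius $R$ about $(z,0)$. Let $\bar D(R)$ be $R^{-p-1}$ times the integral of $y^{1+\mu}D$ over its curved boundary. Then $\bar D\ge0$, and $\bar D(0+)=\omega D(z,0)$ for a constant $\omega=\omega(d,\mu)$. The divergence theorem gives
$$-R^{p+1}\bar D'(R)=\iint_{B_R^+}y^{1+\mu}(-\mathcal LD).$$
Divide by $R^{p+1}$ and integrate over $R>0$. Choosing $c=f(z)$ in the definition of $D(z,0)$, we obtain
$$\frac2p\iint y^{1+\mu}k_z\,\Lambda_\varepsilon|\nabla F_\varepsilon|^2\le\omega D(z,0)\le\omega\int\frac{(f(z')-f(z))^2}{|z'-z|^p}\psi(z')\,dz' .$$
Multiply by $\psi(z)$, integrate in $z$, and let $\varepsilon\to0$ using Fatou's lemma. ∎

**Passing to the tree.** Let $f_S$ be the Lebesgue mean of $F$ over $Q_S\times(\ell_S,2\ell_S)$. For the root, let $f_\circ$ be the mean over $Z_0\times(1,2)$. Put $\delta_S=|f_S-f_{\hat S}|$, where $\hat S$ is the parent of $S$.

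The averaging regions of $S$ and $\hat S$ both have volume $\asymp\ell_S^{d+1}$, and both lie in the box
$$\Pi_S=\{|x-x_S|_\infty\le3\ell_S,\ \ \ell_S/2<y<4\ell_S\}.$$
The ordinary Poincaré inequality gives $\delta_S^2\lesssim\ell_S^{1-d}\iint_{\Pi_S}|\nabla F|^2$. The boxes have bounded overlap, so (5) and Lemma 1 yield
$$\sum_SC_S\delta_S^2\lesssim\mathcal E(f).\tag{7}$$

Up to a constant factor, $y^\mu k_z$ is an approximate identity with a radially decreasing integrable profile. Hence $F\to f(x)$ nontangentially at every common Lebesgue point $x$ of $\psi$ and $f\psi$ where $\psi(x)>0$. Telescoping along the cells that contain $x$ gives
$$|f(x)-f_\circ|\le\sum_{S\ni x}\delta_S\qquad\text{for $\rho$-almost every }x.\tag{8}$$

**Hardy's inequality on the tree.** For any numbers $\delta_S\ge0$,
$$\int\Big(\sum_{S\ni x}\delta_S\Big)^2\rho(x)\,dx\le4\mathcal T\sum_SC_S\delta_S^2 .\tag{9}$$
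This is known [12], and we recall the proof. For $0\le g\in L^2(\rho)$, let $\langle g\rangle_S$ be the $\rho$-mean of $g$ over $S$, and let $g^*(x)=\sup_{S\ni x}\langle g\rangle_S$. The maximal cells with $\langle g\rangle_S>t$ partition $\{g^*>t\}$. By (4) and Doob's inequality,
$$\sum_S\frac{\rho(S)^2}{C_S}\langle g\rangle_S^2\le\mathcal T\int_0^\infty2t\,\rho(\{g^*>t\})\,dt\le4\mathcal T\|g\|^2 .$$
Applying the Cauchy–Schwarz inequality to $\sum_S\delta_S\rho(S)\langle g\rangle_S$ proves (9) by duality.

Combining (7)–(9) gives $\operatorname{Var}_\rho f\le\int(f-f_\circ)^2\rho\lesssim\mathcal T\,\mathcal E(f)$. This proves Theorem 1(a).

## V. Lower bound on the relaxation time

We need test functions whose energy is controlled by the $C_S$. A fixed smooth cutoff may change its value exactly where $\psi$ is concentrated. We therefore let the cutoff vary only on level sets near which $\sigma$ is small.

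Let $Q_S^*$ be the closed cube concentric with $Q_S$ and of side $\frac32\ell_S$. Put $\beta=d$ if $\rho$ is radial, and $\beta=1$ otherwise. Under either hypothesis of Theorem 1(b),
$$\beta+2>p.\tag{10}$$

**Lemma 2.** *For each cell $S$ there is a function $\eta_S$ with $\mathbf 1_{Q_S}\le\eta_S\le\mathbf 1_{Q_S^*}$ and Lipschitz constant at most $16/\ell_S$, such that for $0<r\le\ell_S$*
$$I_S(r):=\iint_{|x-z|\le r,\ \eta_S(x)\ne\eta_S(z)}\psi(x)\psi(z)\,dx\,dz\ \lesssim\ (r/\ell_S)^\beta\,\ell_S^{\,p}\,C_S .\tag{11}$$

*Proof.* Drop the index $S$, and put $t(x)=|x-x_S|_\infty$. We shall choose a set $G\subset[\ell/2,3\ell/4]$ with $|G|\ge\ell/16$ and define
$$\eta(x)=|G\cap[t(x),\infty)|\,/\,|G| .$$
The pointwise and Lipschitz bounds then hold. If a pair contributes to $I(r)$, both its points lie in the concentric cube $4Q$, and some point of $G$ lies between $t(x)$ and $t(z)$. Let $m=\sigma(4Q)$. By (5), $m^2\lesssim\ell^pC$.

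*General case.* Let $\nu$ be the image of $\sigma|_{4Q}$ under $t$. Let $G$ be the set of $s\in[\ell/2,3\ell/4]$ such that
$$\nu((s-h,s+h))\le48\,mh/\ell\qquad\text{for all }h>0 .$$
The Hardy–Littlewood weak-type inequality on the line, with constant $3$, shows that the excluded set has length at most $\ell/8$. Hence $|G|\ge\ell/8$.

If $x$ belongs to a contributing pair, some $s\in G$ satisfies $|s-t(x)|\le r$. Every partner $z$ of $x$ then has $|t(z)-s|\le2r$. The $z$-integral is thus at most $144\,mr/\ell$, and $I(r)\le144\,m^2r/\ell$.

*Radial case.* Let $G$ be whichever of $[\frac8{16}\ell,\frac9{16}\ell]$ and $[\frac{11}{16}\ell,\frac{12}{16}\ell]$ is farther from $t(0)$. Its distance from $t(0)$ is at least $\ell/16$.

For $r\le\ell/32$, each point $x$ of a contributing pair has $|x|\ge\ell/32$. The ball $B(0,|x|)$ then contains a ball of radius $\ell/64$ touching $x$, on which $\psi\ge\psi(x)$. By (5), $\psi(x)\lesssim\ell^\mu\Lambda_S$. Therefore
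$$I(r)\lesssim\ell^dr^d\ell^{2\mu}\Lambda_S^2=(r/\ell)^d\ell^pC .$$
For $r>\ell/32$ the bound $I(r)\le m^2$ suffices. ∎

These cutoffs are almost orthogonal in energy, across all scales.

**Lemma 3.** *Assume (10). For any finitely supported real coefficients $a_S$,*
$$\mathcal E\Big(\sum_Sa_S\eta_S\Big)\lesssim\sum_Sa_S^2C_S .$$

*Proof.* Let $g=\sum a_S\eta_S$ and $r=|x-z|$. Then $|g(x)-g(z)|\le u(x,z)+v(x,r)+v(z,r)$, where
$$u(x,z)=\sum_{\ell_S\ge r}|a_S|\,|\eta_S(x)-\eta_S(z)|,\qquad v(x,r)=\sum_{\ell_S<r,\ Q_S^*\ni x}|a_S| .$$
For each side length, a given point lies in boundedly many of the cubes $Q_S^*$.

*Cells larger than the jump.* Put $\theta=(\beta+2-p)/2>0$. The Lipschitz bound and the Cauchy–Schwarz inequality give
$$u(x,z)^2\lesssim\sum_{\ell_S\ge r}a_S^2\,(r/\ell_S)^{2-\theta}\,\mathbf 1[\eta_S(x)\ne\eta_S(z)] .$$
Split the integral into the ranges $2^{-i-1}\ell_S<r\le2^{-i}\ell_S$ and use (11):
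$$\iint u^2r^{-p}\psi(x)\psi(z)\lesssim\sum_Sa_S^2C_S\sum_{i\ge0}2^{-i(2-\theta-p+\beta)}\lesssim\sum_Sa_S^2C_S .$$

*Cells smaller than the jump.* Fix a Lebesgue point $x$ of $\psi$ with $\psi(x)>0$. Put
$$b_j=\sum_{\ell_S=2^j,\ Q_S^*\ni x}|a_S|,\qquad v_n=\sum_{j\le n}b_j,$$
$$h_n=2^{-np}\sigma(B(x,2^{n+1}))>0,\qquad H_j=\sum_{n\ge j}h_n\lesssim\Lambda(x,2^j).$$
For $2^n<r\le2^{n+1}$ we have $v(x,r)=v_n$. Hence
$$\int v(x,r)^2r^{-p}\psi(z)\,dz\le\sum_nh_nv_n^2<\infty .$$

We use the classical argument for the Hardy–Copson inequality. Since $v_n^2\le2\sum_{j\le n}b_jv_j$,
$$\sum_nh_nv_n^2\le2\sum_jb_jv_jH_j\le2\Big(\sum_jh_jv_j^2\Big)^{1/2}\Big(\sum_j\frac{b_j^2H_j^2}{h_j}\Big)^{1/2}.$$
With (5), this gives
$$\sum_nh_nv_n^2\le4\sum_j\frac{b_j^2H_j^2}{h_j}\lesssim\sum_{S:\ Q_S^*\ni x}\frac{a_S^2C_S}{\sigma(B(x,2\ell_S))}.$$

Finally, multiply by $\psi(x)$ and integrate. Cut $Q_S^*$ into boundedly many pieces of diameter less than $2\ell_S$. On each piece the integral of $\psi(x)/\sigma(B(x,2\ell_S))$ is at most $1$. The total is therefore $\lesssim\sum a_S^2C_S$. The term $v(z,r)$ is symmetric. ∎

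*Proof of Theorem 1(b).* Assume $\tau<\infty$. Put $\chi_S=\eta_S$ for a cubic cell and $\chi_S=1-\eta_S$ for an exterior. In both cases $\chi_S\ge\mathbf 1_S$.

Fix a cell $S$ and a finite family $\mathcal G$ of cells contained in $S$. Set
$$g=\sum_{S'\in\mathcal G}\frac{\rho(S')}{C_{S'}}\chi_{S'},\qquad W=\sum_{S'\in\mathcal G}\frac{\rho(S')^2}{C_{S'}} .$$
Then $\int_Sg\rho\ge W$, and Lemma 3 gives $\mathcal E(g)\lesssim W$.

If $S$ is a cube of side at most $1$, then $g$ is supported in a cube of side $3/2$. Otherwise $S\subseteq E_1$, and $g$ vanishes on $Z_0$. In either case (3) shows that $g$ vanishes on a set of mass at least $1/4$. Thus $(\int g\rho)^2\le\frac34\int g^2\rho$, and
$$W^2\le\rho(S)\int g^2\rho\le4\rho(S)\operatorname{Var}_\rho g\lesssim\rho(S)\,\tau\,W .$$
Taking the supremum over $\mathcal G$ and $S$ gives $\mathcal T\lesssim\tau$. ∎

The test functions used here are Lipschitz and constant outside a compact set. Parts (a) and (b) therefore hold for every closed restriction of (1) whose domain contains such functions.

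## VI. Thin tubes and the threshold $d+\mu=3$

Let $p\ge3$, so that $d\ge2$. Take $\rho$ uniform on the tube
$$\Omega=[-2,2]\times[-2^{-n},2^{-n}]^{d-1},\qquad n\ge1 .$$
Condition (3) holds. The cell $S=[0,1)^d$ has mass $2^{-d-1}$, and $\Lambda_S\le\sigma(\Omega)=|\Omega|^{1/2}$. By (6), $\mathcal T\gtrsim1/|\Omega|$.

For $r=2^{-i}$ with $0\le i\le n$, cut $\Omega$ into $N=4/r$ consecutive blocks of length $r$. Let $X_a$ be independent uniform points of these blocks. Compare two blocks through the blocks between them, and compare two points of one block through a neighboring block. The Cauchy–Schwarz inequality gives
$$\operatorname{Var}_\rho f\lesssim N\sum_{a<N}\mathbb E\,(f(X_a)-f(X_{a+1}))^2\lesssim\frac{1}{r^{3}|\Omega|^2}\iint_{\substack{x,z\in\Omega\\|x-z|\le2\sqrt d\,r}}(f(x)-f(z))^2\,dx\,dz .$$
Multiply by $r^{3-p}\ge1$ and sum over $i$. The sum of $r^{-p}$ over dyadic $r\ge|x-z|/(2\sqrt d)$ is $\lesssim|x-z|^{-p}$, so
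$$(n+1)\operatorname{Var}_\rho f\lesssim\mathcal E(f)/|\Omega| .$$
Hence $\mathcal T/\tau\gtrsim n+1$, which proves Theorem 1(c). ∎

Physically, for $p\ge3$ a succession of short jumps along the tube outruns the long jumps that the tree represents.

## VII. What the tails of the target decide

In this section constants may depend on $\rho$. The conditions in the two corollaries are invariant under translations and dilations, so we may assume (3).

**Corollary 1.** *Suppose that $d+\mu<3$ or that $\rho$ is radial. If $\tau<\infty$, then*
$$\rho(B(x,1))\lesssim(1+|x|)^{-2p}.\tag{12}$$
*If in addition $\rho$ is bounded and $\rho(x)\lesssim\rho(B(x,1))$ for large $|x|$, then $\tau<\infty$ if and only if $\rho(x)\lesssim(1+|x|)^{-2p}$.*

*Proof.* By Theorem 1, $\mathcal T<\infty$. Let $\ell$ be a large power of $2$. For $m\in\mathbb Z^d$ put
$$Q_m=\ell(m+[0,1)^d),\qquad s(m)=\sigma(Q_m)\le\ell^{d/2},\qquad J(m)=(1+|m|)^{-p}.$$
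Since $p>d$, the sequence $J$ is summable and $J*J\lesssim J$.

All but $2^d$ of the $Q_m$ are cells. For these, $\ell^p\Lambda_{Q_m}\asymp(J*s)(m)$, with constants independent of $\ell$. By (6),
$$s(m)\le\ell^{d/2}\rho(Q_m)^{1/2}\le(\mathcal T\ell^{-\mu})^{1/2}\,\ell^p\Lambda_{Q_m}.$$
Thus $s\le\kappa\,J*s+K_\ell J$ on all of $\mathbb Z^d$, where $\kappa\to0$ as $\ell\to\infty$.

Fix $\ell$ large and iterate this inequality. Because $s$ is bounded, the remainder tends to zero, and we get $s\lesssim J$. Then $\Lambda_{Q_m}\lesssim J(m)$, and $\rho(Q_m)\le\mathcal TC_{Q_m}\lesssim J(m)^2$. This is (12).

Under the additional hypothesis, (12) implies the pointwise bound. The converse is the argument of Ref. [7]. The pointwise bound makes $\psi(x)\psi(z)|x-z|^p$ bounded, so
$$\operatorname{Var}_\rho f=\tfrac12\iint(f(x)-f(z))^2\rho(x)\rho(z)\,dx\,dz\lesssim\mathcal E(f).\qquad∎$$

For irregular targets, neither pointwise decay nor moments give the right criterion. The pointwise bound is not necessary, as the next result shows.

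**Corollary 2.** *Let $d=1$, $1<\mu<2$ and $\psi(x)\gtrsim(1+|x|)^{-p}$. Then $\tau<\infty$ if and only if (12) holds. In particular, $\rho$ may be unbounded on every interval.*

*Proof.* Only sufficiency remains. For a cubic cell of side $\ell$, put $\lambda=(1+|x_S|)^{-p}$. Then
$$\Lambda_S\gtrsim\lambda\max(1,\ell^{-\mu}),\qquad\rho(S)\lesssim\lambda^2\max(1,\ell).$$
So $\rho(S)/C_S\lesssim\min(\ell^{\mu-1},\ell^{-\mu})$. For an exterior, $\rho(S)\lesssim\ell^{1-2p}$ and $C_S\gtrsim\ell^{-p}$, which gives the same bound. These quantities are summable over dyadic $\ell$, so (6) gives $\mathcal T<\infty$. ∎

No moment condition is sufficient either. For $d=1$ and any $\mu$, take
$$\psi\propto\mathbf 1_{[-2,2]}+\sum_{n\ge2}2^{-n}\,\mathbf 1_{[2^n,\,2^n+\varepsilon_n)},\qquad0<\varepsilon_n\le4^{-n\mu}.$$
This target satisfies (3) and (12). By choosing $\varepsilon_n$ small, we can make its tail probabilities decay as fast as we wish.

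Let $\ell$ be the least power of $2$ with $\ell^p\ge2^{n\mu}\varepsilon_n$, so that $\varepsilon_n\le\ell\le1$. The cell $S=[2^n,2^n+\ell)$ has
$$\Lambda_S\lesssim2^{-n}\varepsilon_n\ell^{-p}+2^{-np}\lesssim2^{-np},\qquad\rho(S)\asymp4^{-n}\varepsilon_n .$$
Thus $\rho(S)/C_S\gtrsim2^{n\mu}$, and $\tau=\infty$.

For $\mu>1$, add $(1+|x|)^{-p}$ to this $\psi$ and renormalize. By Corollary 2 the relaxation becomes exponential. Making the tails heavier can therefore open a spectral gap.

## VIII. Radial targets, the Cauchy family and Gaussians

For radial $\rho$, write $\psi(r)$ for the profile, and put
$$M(r)=\sigma(B(0,r)),\qquad R_j=2^{jp}/M(2^j)^2 .$$

**Theorem 2.** *In every dimension, a radial target satisfying (3) has*
$$\tau\asymp\sup_{r>0}\frac{r^p\psi(r)}{M(r)}+\sup_{n\le0}\rho(Z_n)\sum_{j=n}^0R_j+\sup_{n\ge1}\rho(E_n)\sum_{j=1}^nR_j .\tag{13}$$

*Proof.* By Theorem 1 it suffices to estimate $\mathcal T$. Denote the first term of (13) by $A$ and the sum of the other two by $B$. Put $\lambda(r)=M(r)r^{-p}$.

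*Central cells.* These are the exteriors and the cubic cells with a vertex at $0$. Since $M(r)/r^d$ is nonincreasing, $\Lambda(0,r)\asymp\lambda(r)$. So a central cell with $\ell_S=2^j$ has $1/C_S\asymp R_j$. A central cube of side $2^j$ has mass $2^{-d}\rho(Z_j)$.

Apply (9) with $\delta_{S'}=1/C_{S'}$ for $S'\supseteq S$, and zero otherwise. This gives $\rho(S)\sum_{S'\supseteq S}1/C_{S'}\le4\mathcal T$, and hence $B\lesssim\mathcal T$.

Conversely, the central cells form finitely many decreasing chains. Along one chain, let the masses be $m_1\ge m_2\ge\cdots$ and the values of $1/C_S$ be $r_1,r_2,\dots$. Then $m_n\sum_{i\le n}r_i\lesssim B$, so
$$\sum_{i\ge n}m_i^2r_i=\int_0^{m_n}2t\sum_{i\ge n,\ m_i>t}r_i\,dt\lesssim Bm_n .$$
Central cells therefore contribute $\lesssim B$ to $\mathcal T$.

*Other cells.* Such a cell is a cube of side $\ell$ at a distance $r\ge\ell$ from $0$. Integrating over $B(0,r)$, and over a ball of radius $\ell/2$ inside it that touches the cube, gives $\Lambda_S\gtrsim\lambda(r)+\ell^{-\mu}\psi(r)$. With $u=\psi(r)/\lambda(r)\le A$,
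$$\frac{\rho(S)}{C_S}\lesssim\frac{\ell^\mu u^2}{(u+\ell^\mu)^2}\le\min(\ell^\mu,A^2\ell^{-\mu}).$$
The sum over dyadic $\ell$ is $\lesssim A$. Together with the central cells, this gives $\mathcal T\lesssim A+B$.

*The bound $A\lesssim\mathcal T$.* Let $A_L=\sup_{r\le L}\psi(r)/\lambda(r)$. This is finite, because $\psi(r)/\lambda(r)\lesssim r^\mu$. Choose $r\le L$ with $\psi(r)/\lambda(r)\ge A_L/2$. Then $A_L\lesssim r^\mu$, so there is a dyadic $\ell\le r/(8\sqrt d)$ with $\ell^\mu\asymp A_L$.

Take a cubic cell $S$ of side $\ell$ that meets the sphere $|x|=3r/4$. It lies in $B(0,r)$, so $\rho(S)\gtrsim\ell^dA_L^2\lambda(r)^2$. Outside $B(0,r/4)$ we have $\psi\le A_L\lambda(r/4)\lesssim A_L\lambda(r)$. Hence
$$\Lambda_S\lesssim\ell^{-\mu}A_L\lambda(r)+\lambda(r)\asymp\lambda(r).$$
It follows that $\mathcal T\ge\rho(S)/C_S\gtrsim A_L$. Now let $L\to\infty$. ∎

As an application, confine the Cauchy family to a ball:
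$$\rho\propto(1+|x|^2)^{-\alpha}\,\mathbf 1_{|x|<L},\qquad\alpha>d/2,\quad L\ge2 .$$
Constants may now depend on $\alpha$. The dilation needed for (3) is bounded above and below uniformly in $L$.

For $1\le r\le L$, $M(r)$ is comparable to $r^{d-\alpha}$, $\ln(1+r)$ or $1$, according as $\alpha<d$, $\alpha=d$ or $\alpha>d$. The second term of (13) is bounded. The third is $\lesssim\sup_{1\le r\le L}r^{p+d-2\alpha}/M(r)^2$, which is $\lesssim A$. Therefore
$$\tau\asymp\begin{cases}L^\mu,&d/2<\alpha<d,\\ L^\mu/\ln L,&\alpha=d,\\ L^{d+\mu-\alpha},&d<\alpha<d+\mu,\\ 1,&\alpha\ge d+\mu.\end{cases}$$

Without the confinement, Corollary 1 gives exponential relaxation exactly for $\alpha\ge d+\mu$. The example $d=1$, $\alpha=2$ of Ref. [4] thus relaxes exponentially only for $\mu\le1$. A Gaussian target of width $s$ relaxes exponentially for every $\mu$, and $\tau$ is proportional to $s^\mu$ by scaling.

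## IX. Outlook

On the line for all $\mu$, and in the plane for $\mu<1$, formula (4) gives the relaxation time of every target up to a constant factor. We have not optimized that factor, and our bounds on it are not uniform as $\mu\to2$ or $d+\mu\to3$.

For $d+\mu\ge3$ and nonradial targets, we have proved only that $\mathcal T$ bounds $\tau$ from above. Section VI shows that a matching formula must also account for transport along thin filaments of the target. Finding one remains open. Since the proofs compare energies in both directions, they may also lead to criteria for logarithmic Sobolev inequalities and for slower than exponential relaxation.
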